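# Rare-region tails throughout the ergodic phase of a driven Ising chain without conserved quantities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the kicked Ising chain with random longitudinal fields. Simulations on the ergodic side of its many-body localization transition found stretched-exponential relaxation and no rare-region tail. We prove that such a tail exists in the thermodynamic limit, at every nonzero disorder strength, whenever the Ising coupling satisfies $\cos 2J\neq0$. For a set of times with bounded gaps, a bulk spin returns close to its initial value, in operator norm, with probability at least $\exp(-a\ln^2t)$. The mean modulus of its autocorrelation function therefore cannot decay as a stretched exponential. The averaged purity after a quench obeys the same lower bound at all times. For a boundary spin we give the constant explicitly and show that only the self-dual couplings lack a tail. The proofs use no small parameter and no assumption on level statistics.

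*Introduction.*—A periodically driven many-body system generically heats up and forgets its initial state. Strong disorder can obstruct this through many-body localization (MBL), and simulations of the random-field kicked Ising chain show a transition between the two behaviors [1]. This chain has no conserved density, so any slow relaxation on its ergodic side needs an explanation other than hydrodynamics.

One candidate is the Griffiths mechanism, in which rare insulating segments store information and block entanglement [2,3]. For one-dimensional Floquet systems, Gopalakrishnan *et al.* [2] argued that typical autocorrelations near the transition are stretched exponentials, while the average decays as a power law. Lezama, Bera and Bardarson [4] tested this on up to 28 spins. They found a stretched exponential for both quantities, with exponents drifting towards faster dynamics as the size grew, and left open whether Griffiths effects occur in the model. Stretched exponentials have since been attributed to many-body resonances, without rare regions [5].

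The rigorous results known to us do not reach this regime. De Roeck *et al.* [6] constructed rare localized segments in Hamiltonian chains at sufficiently strong disorder. The proofs of MBL in Refs. [7–9] need a small coupling and an assumption on level statistics, or else heavy-tailed weak bonds. Disordered Lieb-Robinson bounds [10] also rely on weak bonds. In the kicked Ising chain all bonds and kicks are equal and of order one. Even a very large field isolates nothing, since fields matter only modulo $\pi$.

Here we show that rare regions nevertheless exist at arbitrarily weak disorder. They are segments whose fields lie close to a particular pattern of the values $0$ and $\pi/2$. Such a segment imitates a free-fermion chain with random bonds, which is Anderson localized. A segment of length $O(\ln t)$, tuned to an accuracy polynomial in $1/t$, protects its center up to time $t$ whatever the surrounding fields are.

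*Model.*—One period of the drive on an open chain is

$$
U=e^{-ib\sum_j\sigma^x_j}\;e^{-iJ\sum_j\sigma^z_j\sigma^z_{j+1}-i\sum_jh_j\sigma^z_j},\tag{1}
$$

and $A(t)=U^{-t}AU^t$ for integer $t$. Supports grow by at most one site per period on each side, so infinite chains are allowed. We assume $\sin2J\,\sin2b\neq0$ throughout, since otherwise operators do not spread. The fields are independent, and for some $\kappa>0$ they satisfy

$$
P\big(\operatorname{dist}(h_j-h,\pi\mathbb Z)\le\epsilon\big)\ge\kappa\epsilon
\qquad\text{for all } j,\quad h\in\{0,\pi/2\},\quad 0<\epsilon\le1.\tag{2}
$$

Any Gaussian of nonzero variance qualifies. The disorder average is written $[\,\cdot\,]$.

The model of Refs. [1,4] has

$$
J=0.8,\qquad b=0.7236\,\Gamma,\qquad h_j=0.6472+0.7236\sqrt{1-\Gamma^2}\,G_j,
$$

with standard normal $G_j$ and a reported transition at $\Gamma_c\simeq0.3$. Our results hold for every $0<\Gamma<1$.

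Let $\Pi_R$ be the normalized partial trace over the sites outside $[-R,R]$. The main technical input is proved in Appendices A and B.

**Lemma 1.** *Let $\cos2J\ne0$. There are a configuration $h^*\in\{0,\pi/2\}^{\mathbb Z}$ and constants $K_0,\mu>0$ with the following property. If $z_i(t)$ is the operator $\sigma_i^z$ evolved in the infinite chain with fields $h^*$, then*

$$
\|z_i(t)-\Pi_Rz_i(t)\|\le K_0e^{-\mu R}\qquad(i=0,1;\ t\in\mathbb Z;\ R\ge1).\tag{3}
$$

The next lemma transfers this to the interacting chain. From here on, $a$ is a sufficiently large constant depending only on $J$, $b$ and $\kappa$.

**Lemma 2.** *Let $\cos 2J\ne0$ and $T\ge2$. There are an integer $R\le a\ln T$ and an event $E_T$, depending only on $h_{-R},\dots,h_R$, with $P(E_T)\ge e^{-a\ln^2T}$. On $E_T$, in any chain containing $[-R-1,R+1]$,*

$$
\|\sigma_i^z(t)-\Pi_Rz_i(t)\|\le T^{-3}\qquad(i=0,1;\ 0\le t\le T).\tag{4}
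$$

*Proof.* Take the least $R\ge1$ with $K_0e^{-\mu R}\le T^{-4}/4$, and put $\epsilon=T^{-4}/(8R+4)$. Let $E_T$ be the event that $\operatorname{dist}(h_j-h_j^*,\pi\mathbb Z)\le\epsilon$ for all $|j|\le R$. By Eq. (2),

$$P(E_T)\ge(\kappa\epsilon)^{2R+1}\ge e^{-a\ln^2T}.$$

Let $\mathcal U$ and $\mathcal U_*$ be the one-period Heisenberg maps for $h$ and $h^*$. If $A$ is supported in $[-R,R]$, only the fields in that interval enter $\mathcal U A$. On $E_T$ we thus have $\|\mathcal UA-\mathcal U_*A\|\le2(2R+1)\epsilon\|A\|$. Using Eq. (3) at times $t$ and $t+1$,

$$
\|\mathcal U\,\Pi_Rz_i(t)-\Pi_Rz_i(t+1)\|\le2(2R+1)\epsilon+2K_0e^{-\mu R}\le T^{-4}.
$$

The map $\mathcal U$ is an isometry and $\Pi_Rz_i(0)=\sigma^z_i$. Summing the errors over at most $T$ periods gives Eq. (4). ∎

*Autocorrelation function.*—Let $C(t)=\langle\sigma_0^z(t)\sigma_0^z\rangle$, where $\langle\cdot\rangle$ is the normalized trace. Our main result is uniform in the system size.

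**Theorem 1.** *Let $\cos2J\ne0$ and $0<\delta<1$. There are an integer $w$ and a deterministic set of times $\mathcal R$, containing at least one of every $w$ consecutive positive integers, with the following property. For every $t\in\mathcal R$ and every chain extending at least $a\ln t+1$ sites on each side of the origin,*

$$
P\big(\|\sigma_0^z(t)-\sigma_0^z\|\le\delta\big)\ge e^{-a\ln^2t}.\tag{5}
$$

*In particular, for every $p>0$,*

$$
\big[\,|C(t)|^p\,\big]\ge(1-\delta)^p\,e^{-a\ln^2t}.\tag{6}
$$

*Proof.* By Eq. (3), the orbit $\{z_0(t)\}_{t\in\mathbb Z}$ lies within $K_0e^{-\mu R}$ of the unit ball of a finite-dimensional algebra, for every $R$. It is therefore totally bounded. Choose $t_1,\dots,t_k$ such that each $z_0(t)$ is within $\delta/2$ of some $z_0(t_l)$. Time evolution is isometric, so for that $l$,

$$\|z_0(t-t_l)-\sigma_0^z\|\le\delta/2 .$$

Hence the times $t$ with $\|z_0(t)-\sigma_0^z\|\le\delta/2$ have gaps of at most $2\max_l|t_l|+1$.

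Let $\mathcal R$ consist of those times which also satisfy $t\ge2$ and $t^{-3}+t^{-4}\le\delta/2$. Apply Lemma 2 with $T=t$. On $E_t$, Eqs. (3) and (4) give

$$\|\sigma_0^z(t)-\sigma_0^z\|\le t^{-3}+t^{-4}+\delta/2\le\delta,$$

and so $C(t)\ge1-\delta$. ∎

In the infinite chain, no bound of the form $[\,|C(t)|\,]\le Ke^{-\gamma t^\beta}$ can hold, for any $K,\beta,\gamma>0$. If the typical value $\exp[\ln|C(t)|]$ remains a stretched exponential, the ratio of the mean modulus to the typical value diverges along $\mathcal R$. Because Eq. (5) is a norm bound, the revival occurs for every initial state.

Reference [4] plots the signed average $[C(t)]$. In principle, negative contributions from other samples could cancel the tail in that quantity. Any such cancellation is destroyed by a small change of the disorder distribution.

**Proposition 1.** *In Theorem 1 take $\delta=1/2$ and $t\in\mathcal R$, and let $R$ be given by Lemma 2 with $T=t$. For any $0<s\le1$, the distributions of the fields $h_j$, $|j|\le R$, can be reweighted independently by factors in $[1-s,1+s]$ so that*

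$$|[C(t)]|\ge\tfrac12 s^{2R+1}e^{-a\ln^2t}.$$

*For $s=1/t$ this is still $e^{-O(\ln^2t)}$.*

*Proof.* Write $E_t=\bigcap_jI_j$, where $I_j$ is the condition on $h_j$, and let $p_j=P(I_j)$. The function

$$\Phi(x)=\Big[C(t)\prod_{|j|\le R}\big(1+x_j(\mathbb 1_{I_j}-p_j)\big)\Big]$$

is affine in each $x_j$. At $x_j=\pm s$ it is an average with an allowed reweighting. At $x_j=1/p_j$ it is the conditional mean of $C(t)$ given $E_t$, which is at least $1/2$.

An affine function $g$ satisfies $\max_\pm|g(\pm s)|\ge sp\,|g(1/p)|$ whenever $0<sp\le1$. Applying this to each variable in turn gives $\max_{x_j=\pm s}|\Phi(x)|\ge\frac12\prod_jsp_j$. ∎

For a boundary spin the constant is explicit, and the condition $\cos 2J\ne0$ can be weakened. Choose $J'\in\{J,J+\pi/2\}$ with $|\cot J'|\le1$ and $b'\in\{b,b-\pi/2\}$ with $|\tan b'|\le1$, and set

$$
\lambda=|\tan b'\cot J'|,\qquad m^2=(1-\lambda^2)\cos^2b'.
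$$

Then $\lambda<1$, except at the self-dual couplings $\cos2J=\cos2b=0$.

**Theorem 2.** *On the half-infinite chain $j\ge1$, let $C_1(t)=\langle\sigma_1^z(t)\sigma_1^z\rangle$. At the self-dual couplings, $C_1(t)=0$ for all $t\ge1$ and all fields. At all other couplings,*

$$
\limsup_{t\to\infty}\frac{\ln\big[\,|C_1(t)|\,\big]}{\ln^2t}\ge-\frac1{2\ln(1/\lambda)}.\tag{7}
$$

*If $m^2>1/2$, the same holds with $\liminf$.*

The proof is in Appendix C. For the parameters of Ref. [4], $m^2>1/2$ holds for all $\Gamma\le0.7$. At $\Gamma=0.5$, well above $\Gamma_c$, the right side of Eq. (7) is about $-0.5$.

*Entanglement entropy.*—The same regions are bottlenecks for entanglement. Consider a finite chain prepared in any pure state that is a product across the bond $(0,1)$. Let $\rho(t)$ be the reduced state on one side of this bond, and $S(t)$ its von Neumann entropy.

**Theorem 3.** *Let $\cos2J\ne0$ and $T\ge2$, and let the chain extend at least $a\ln T+1$ sites on each side of the origin. Then*

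$$
P\Big(\max_{0\le t\le T}S(t)\le a\ln T\Big)\ge e^{-a\ln^2T},
\qquad
\big[\operatorname{Tr}\rho(T)^2\big]\ge e^{-a\ln^2T}.\tag{8}
$$

*Proof.* Write $U=U_{\rm cut}D$ with $D=e^{-iJ\sigma_0^z\sigma_1^z}$. Then $U_{\rm cut}$ is a product across the bond, and induction on $t$ gives

$$
U^t=U_{\rm cut}^t\,D(0)D(1)\cdots D(t-1),\qquad D(s)=\cos J-i\sin J\,\sigma_0^z(s)\sigma_1^z(s).
$$

On $E_T$, replacing $\sigma_i^z(s)$ by $\Pi_Rz_i(s)$ changes each $D(s)$ by at most $2T^{-3}$. It changes their product by at most $(1+2T^{-3})^T-1\le4T^{-2}$.

The modified product is supported in $[-R,R]$, so its operator Schmidt rank is at most $4^R$. The evolved state is therefore within $4T^{-2}$ of a vector of Schmidt rank at most $4^R$. Hence the eigenvalues of $\rho(t)$ beyond the largest $4^R$ sum to at most $16T^{-4}$.

The rank of $\rho(t)$ is at most $2^t$, since $D$ has operator Schmidt rank two. Splitting the eigenvalues into the two groups gives

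$$
S(t)\le\ln2+R\ln4+16T^{-3}\ln2=O(\ln T).
$$

Finally, $\operatorname{Tr}\rho^2\ge e^{-S}$. Both claims follow after enlarging $a$. ∎

The annealed Rényi entropy $-\ln[\operatorname{Tr}\rho(t)^2]$ thus grows at most as $\ln^2t$, for every $0<\Gamma<1$. In contrast, it grows linearly at the self-dual couplings for $\sigma^z$ product states [11], and in circuits that are random in time [12].

Theorem 3 also constrains individual samples. In a chain of $L$ sites, choose $T$ with $a\ln^2T\simeq\frac12\ln L$. There are of order $L/\ln T$ disjoint windows. Each independently realizes a translate of $E_T$ with probability at least of order $L^{-1/2}$. Hence, for some $c>0$ and with probability tending to one, the sample contains a bond across which a product state acquires only $O(\sqrt{\ln L})$ entanglement up to time $e^{c\sqrt{\ln L}}$.

*Discussion.*—We have shown that rare-region effects in the model of Ref. [4] survive the thermodynamic limit at every nonzero disorder strength. A stretched-exponential fit to the mean modulus of the autocorrelation function can describe only a transient, however the fitted exponent flows with system size. The vanishing of autocorrelations at the self-dual point [13] is also unstable: any small detuning of $J$ produces the tail (6).

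Our bounds are weaker than the power law conjectured in Ref. [2]. The extra logarithm comes from tuning each of $O(\ln t)$ fields to an accuracy polynomial in $1/t$, and we do not know whether it can be removed. We do not bound the signed average for the exactly Gaussian distribution. We also do not decide whether typical entanglement growth is subballistic, because our bottlenecks are too sparse to force that. For bulk spins, the line $\cos2J=0$, $\cos 2b\ne0$ remains open.

The bulk constant $a$ is not explicit. We expect it to be very large at $J=0.8$, which is close to $\pi/4$, so there is no conflict with the finite-size data of Ref. [4]. The boundary spin is the more promising place to look for the tail.

## Appendix A: Free fermions and transfer matrices

Take signs $\omega_j=\pm1$, and consider the zero-field chain whose coupling on the bond $(j,j+1)$ is $J_j=J+\frac\pi4(1-\omega_j)$. Up to a phase,

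$$e^{-i\frac\pi2\sigma_j^z\sigma_{j+1}^z}=e^{-i\frac\pi2\sigma_j^z}e^{-i\frac\pi2\sigma_{j+1}^z}.$$

This chain therefore has the same Heisenberg evolution as Eq. (1) with uniform $J$ and fields

$$
h_j^*=0\ \text{ if }\omega_{j-1}=\omega_j,\qquad h_j^*=\pi/2\ \text{ otherwise}.\tag{A1}
$$

On a finite chain, define

$$\gamma_{2j-1}=\Big(\prod_{k<j}\sigma_k^x\Big)\sigma_j^z,\qquad \gamma_{2j}=\Big(\prod_{k<j}\sigma_k^x\Big)\sigma_j^y.$$

Then $\sigma_j^x=i\gamma_{2j-1}\gamma_{2j}$ and $\sigma_j^z\sigma_{j+1}^z=i\gamma_{2j}\gamma_{2j+1}$. The evolution is linear:

$$
\gamma_x(t)=\sum_y(O^t)_{xy}\gamma_y,\qquad O=O_{\rm k}O_{\rm b}.
$$

The kick matrix $O_{\rm k}$ acts on pairs $(x,x+1)$ with $x$ odd, and the bond matrix $O_{\rm b}$ on pairs with $x$ even. Each acts by the block $\begin{pmatrix}c_x&s_x\\-s_x&c_x\end{pmatrix}$, where

$$
(c_{2j-1},s_{2j-1})=(\cos2b,\sin2b),\qquad(c_{2j},s_{2j})=\omega_j(\cos2J,\sin2J).
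$$

The two unpaired end components are left fixed by $O_{\rm b}$.

Suppose $O\psi=e^{i\theta}\psi$. Put $\zeta=e^{i\theta/2}$ and $\chi=\zeta^{-1}O_{\rm b}\psi$, so that $O_{\rm k}\chi=\zeta\psi$. Let $(f_x,g_x)=(\psi_x,\chi_x)$ for even $x$, and $(f_x,g_x)=(-\chi_x,\psi_x)$ for odd $x$. Solving the two equations for the pair $(x,x+1)$ gives

$$
\begin{pmatrix}f_{x+1}\\g_{x+1}\end{pmatrix}
=\frac1{s_x}\begin{pmatrix}\zeta^{-1}&\alpha_x\\\alpha_x&\zeta\end{pmatrix}
\begin{pmatrix}f_x\\g_x\end{pmatrix},\qquad\alpha_x=(-1)^{x+1}c_x.
$$

Let $\mathsf R(\phi)$ be the counterclockwise rotation by $\phi$, and let $\Delta(y)=\operatorname{diag}(e^y,e^{-y})$. In the unitary change of variables

$$v_x=\frac{1}{\sqrt2}\,\mathsf R(\theta/4)\begin{pmatrix}f_x+g_x\\ i(f_x-g_x)\end{pmatrix},$$

the recursion becomes $v_{x+1}=\pm\mathsf R(\theta/2)\Delta(\operatorname{artanh}\alpha_x)v_x$. Note that $\|v_x\|^2=|\psi_x|^2+|\chi_x|^2$.

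Define $q$ and $r$ by $\tanh q=\cos2b$ and $\tanh r=-\cos2J$. Two steps of the recursion give $v_{2j+2}=\pm T_{\omega_j}v_{2j}$, with

$$
T_\pm=Q\,\Delta(\pm r),\qquad
Q=\begin{pmatrix}\cosh q\cos\theta+\sinh q&-\cosh q\sin\theta\\ \cosh q\sin\theta&\cosh q\cos\theta-\sinh q\end{pmatrix}.\tag{A2}
$$

These matrices belong to $SL(2,\mathbb R)$. The hypothesis $\cos2J\ne0$ says that $r\ne0$.

## Appendix B: Proof of Lemma 1

We draw $\omega$ from an auxiliary distribution, with probability $\mathbf P$ and expectation $\mathbf E$, and show that almost every pattern works. The strategy follows the theory of Anderson-Bernoulli localization and its two-box estimates [14–16]. Related unitary models are treated in Refs. [17–19]. We give a proof because our coefficients alternate between fixed and random values, and because we need all quasienergies without exception. Below, $K$ is a constant whose value may change from line to line.

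We use one external result, Furstenberg's theorem in its uniform form [20]. Let $M_1,M_2,\dots$ be independent and identically distributed, with finitely many values in $SL(2,\mathbb R)$. Suppose these values generate an unbounded group that preserves no finite nonempty set of lines. Then $n^{-1}\mathbf E\ln\|M_n\cdots M_1V\|$ converges to a positive constant, uniformly over unit vectors $V\in\mathbb R^2$.

**1. The auxiliary distribution.** Divide the bonds into independent blocks of equal length $\ell$. A block consists of four independent fair signs followed by $N$ copies of a fixed word $W$. We take

$$
\begin{aligned}
W&=(+,-), &\Theta&=\{0,\pi\} &&\text{if } q\ne0,\\
W&=(+,+,+,-), &\Theta&=\{0,\tfrac\pi2,\pi,\tfrac{3\pi}2\} &&\text{if } q=0.
\end{aligned}
$$

Here $\Theta$ is a set of exceptional quasienergies, and $N$ is fixed in step 2.

Let $M_k(\theta)$ be the product of the matrices $T_{\omega_j}$ over block $k$. Put $V_k=v_{2k\ell}$, so that $V_{k+1}=\pm M_kV_k$. For fixed $k$ and $i>0$, define

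$$F_0=1,\qquad F_i=M_{k+i-1}\cdots M_k,\qquad F_{-i}=M_{k-i}^{-1}\cdots M_{k-1}^{-1},$$

and

$$
\mathcal G_n(\theta)=\sum_{|i|\le n}F_i^{\mathsf T}F_i,\qquad \xi_n(\theta)=\text{smallest eigenvalue of }\mathcal G_n(\theta).
$$

The quantity $\xi_n$ is nondecreasing in $n$. It depends only on the blocks $k-n,\dots,k+n-1$, which we call the box around $k$.

**2. Exceptional quasienergies.** By Eq. (A2), $T_\omega=\Delta(q+\omega r)$ at $\theta=0$, and $T_\omega=-\Delta(-q+\omega r)$ at $\theta=\pi$. If $q=0$ and $\cos\theta=0$, then $T_{\omega'}T_\omega=-\Delta((\omega-\omega')r)$.

At each point of $\Theta$, the word $W$ therefore contributes $\pm\Delta(y_W)$, with $y_W=\pm2q$ if $q\ne0$ and $y_W=2r$ if $q=0$. The four random signs contribute $\pm\Delta(y)$ with $|y|\le4(|q|+|r|)$. Fix $N$ so large that, at each point of $\Theta$, every block matrix is $\pm\Delta(y')$ with $|y'|\ge2$ and with $y'$ of the same sign as $y_W$.

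Write $V=(V^{(1)},V^{(2)})$, and consider the two cones $|V^{(1)}|\ge|V^{(2)}|$ and $|V^{(1)}|\le|V^{(2)}|$. All block matrices preserve one of these cones and at least double the larger component there. Their inverses do the same on the other cone. By continuity this persists on an open neighborhood $\mathcal N$ of $\Theta$. Every vector lies in one of the cones, so

$$
\xi_n(\theta)\ge4^n/2\qquad(\theta\in\mathcal N).\tag{B1}
$$

**3. Growth at the other quasienergies.** Compare two blocks that differ only in the $i$th sign and have $+$ in all earlier positions. This shows that the group generated by the block matrices contains

$$T_+^{1-i}\,\Delta(2r)\,T_+^{i-1},\qquad i=1,2,3.$$

These matrices are hyperbolic, so the group is unbounded.

A line $e$ in a finite invariant set must be an eigenline of all three. Then $e$, $T_+e$ and $T_+^2e$ are all coordinate axes. Since $\Delta(r)$ fixes both axes, $Q$ either fixes an axis or exchanges the two. By Eq. (A2), the first case requires $\sin\theta=0$, and the second requires $q=\cos\theta=0$. Furstenberg's theorem thus applies for every $\theta\notin\Theta$, both to the block matrices and to their inverses.

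For such $\theta$, choose $n_0$ with $\mathbf E\ln\|F_{\pm n_0}V\|\ge2$ for all real unit vectors $V$. The lower bound $1$ then holds in a neighborhood of $\theta$. These logarithms are bounded, so expanding the exponential gives

$$\mathbf E\|F_{\pm n_0}V\|^{-s}\le1-s/2$$

for small $s>0$. Iterating by independence, $\mathbf E\|F_{\pm n}V\|^{-s}$ decays exponentially in $n$. Markov's inequality and a finite cover of the compact complement of $\mathcal N$ now give $c_1>0$ with

$$
\mathbf P\big(\|F_{\pm n}V\|\le e^{c_1n}\big)\le Ke^{-c_1n},\tag{B2}
$$

uniformly in $\theta\notin\mathcal N$ and in $V$.

**4. One box.** We claim that for some $c_2>0$,

$$
\mathbf P\big(\xi_n(\theta)\le e^{c_2n}\big)\le Ke^{-c_2n}\qquad\text{for all }\theta,\ n.\tag{B3}
$$

By Eq. (B1), it suffices to treat $\theta\notin\mathcal N$ and large $n$.

Choose $\Lambda\ge c_1$ such that $e^\Lambda$ bounds the norms of all block matrices and their inverses, and put $n'=\lfloor c_1n/(2\Lambda)\rfloor$. Let $V_*$ and $V_\perp$ be orthonormal right singular vectors of $F_n$, with $V_*$ the more contracted one. The vector $V_*$ is independent of $F_{-n'}$. By Eq. (B2), outside an event of probability $Ke^{-c_1n'}$,

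$$
\|F_n\|\ge e^{c_1n},\qquad\|F_{-n'}V_*\|\ge e^{c_1n'}.
$$

Take a real unit vector $V=xV_*+yV_\perp$, and note that $\|F_nV\|\ge|y|\,\|F_n\|$. Either $\|F_nV\|>e^{c_1n/2}$, or else $|y|\le e^{-c_1n/2}$. In the second case $|x|\ge1/2$, and

$$
\|F_{-n'}V\|\ge\tfrac12e^{c_1n'}-e^{-c_1n/2}e^{\Lambda n'}\ge\tfrac12e^{c_1n'}-1.
$$

In both cases $V^{\mathsf T}\mathcal G_nV$ is exponentially large in $n$, which proves Eq. (B3).

**5. Two boxes.** Let $|k-k'|\ge2n$, and write $\xi_n$ and $\xi'_n$ for the independent quantities at $k$ and $k'$. We claim that for some $c_3>0$,

$$
\mathbf P\big(\exists\,\theta:\ \xi_n(\theta)\le e^{c_3n}\text{ and }\xi_n'(\theta)\le e^{c_3n}\big)\le Ke^{-c_3n}.\tag{B4}
$$

Again we may assume that $n$ is large. Let $\mathcal B=\{\theta:\xi_n(\theta)\le e^{c_2n}\}$. By Eq. (B3), Fubini's theorem and Markov's inequality, $|\mathcal B|\le e^{-c_2n/2}$ except with probability $Ke^{-c_2n/2}$. Condition on a first box for which this holds.

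The boundary points of $\mathcal B$ are zeros of $\det(\mathcal G_n(\theta)-e^{c_2n})$, a trigonometric polynomial of degree at most $Kn$. This polynomial is not identically zero, since otherwise $\mathcal B$ would be the whole circle. So $\mathcal B$ consists of at most $Kn$ arcs, some of which may be points. Pick a point $\theta_l$ in each.

By the product rule, there is $\Lambda'\ge c_2$ such that, for every $u\ge1$, the function $\xi'_u(\theta)$ is Lipschitz with constant $e^{\Lambda'u}$. Put

$$\eta=c_2/(2\Lambda'),\qquad u=\lfloor\eta n\rfloor,\qquad c_3=c_2\eta/2.$$

If $\theta$ realizes the event in Eq. (B4), it lies in some arc $l$ of $\mathcal B$. Then

$$
\xi'_u(\theta_l)\le\xi'_n(\theta)+e^{\Lambda'u}e^{-c_2n/2}\le e^{c_3n}+1\le e^{c_2u}.
$$

The points $\theta_l$ are independent of the second box. By Eq. (B3), the probability that this happens for some $l$ is at most $Kn\,e^{-c_2u}$. This proves Eq. (B4).

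**6. Single-particle dynamics.** Take a finite chain containing both boxes in its interior. Let $\psi^\nu$ be an orthonormal eigenbasis of $O$, with associated vectors $V_k^\nu$. The corresponding $\chi^\nu$ also form an orthonormal basis, so $\sum_\nu\|V_k^\nu\|^2=2$.

Outside the event in Eq. (B4), every eigenvector satisfies

$$
\|V_k^\nu\|^2\le e^{-c_3n}\sum_{|i|\le n}\|V_{k+i}^\nu\|^2,
$$

or the same inequality at $k'$. The Cauchy-Schwarz inequality then gives

$$
\sum_\nu\|V_k^\nu\|\,\|V_{k'}^\nu\|\le4\sqrt{2n+1}\;e^{-c_3n/2}.
$$

For $2k\ell\le x<2(k+1)\ell$ we have $|\psi_x^\nu|\le K\|V_k^\nu\|$, and likewise for $y$ in block $k'$. Moreover, $|(O^t)_{xy}|\le\sum_\nu|\psi_x^\nu||\psi_y^\nu|$ for all $t$.

The resulting bound does not depend on the length of the chain. It therefore holds for the infinite banded matrix $O$, whose entries $(O^t)_{xy}$ agree with those of any sufficiently long chain. On the exceptional event we use $|(O^t)_{xy}|\le1$. Taking $n=\lfloor|k-k'|/2\rfloor$, we obtain $\mu>0$ with

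$$
\mathbf E\sup_{t\in\mathbb Z}|(O^t)_{xy}|\le Ke^{-\mu|x-y|}.\tag{B5}
$$

**7. Return to spins.** This step adapts the argument of Hamza, Sims and Stolz [21]. Define

$$
d(R)=\Bigg(\sum_{x\le1,\ y>2R}+\sum_{x\ge0,\ y<-2R-1}\Bigg)\sup_t|(O^t)_{xy}|.
$$

By Eq. (B5), $\mathbf E\sum_{R\ge1}e^{\mu R}d(R)<\infty$. We can thus fix a pattern $\omega$ and a constant $K_0$ with $2d(R)\le K_0e^{-\mu R}$ for all $R\geq1$. Define $h^*$ by Eq. (A1).

Fix $t$, and work in a finite zero-field chain much longer than $|t|+R$. Up to a phase, $\sigma_i^z=\prod_{x\le2i-1}\gamma_x$. An operator $A$ supported on sites $j>R$ commutes with every $\gamma_y$ with $y\le2R$. The Leibniz rule for commutators gives, for $i=0,1$,

$$
\|z_i(t)A-Az_i(t)\|\le2\|A\|\sum_{x\le1,\ y>2R}|(O^t)_{xy}|.
$$

For $A$ supported on sites $j<-R$, use $\tilde\gamma_x=\big(\prod_j\sigma_j^x\big)\gamma_x$ instead. The product $\prod_j\sigma_j^x$ is conserved, so the $\tilde\gamma_x$ evolve with the same matrix $O$. They commute with $A$ for $x\ge-2R-1$, and $\sigma_i^z=\prod_{x\ge2i}\tilde\gamma_x$ up to a phase. This gives the same commutator bound with the second sum in $d(R)$.

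Finally, $\Pi_R$ is the average over conjugations by independent Haar unitaries on the two exterior regions. Hence

$$\|z_i(t)-\Pi_Rz_i(t)\|\le2d(R)\le K_0e^{-\mu R},$$

which is Eq. (3). ∎

## Appendix C: The boundary spin

**Self-dual couplings.** This case is an instance of the light-cone property of Ref. [13]. Suppose every Pauli string in an operator ends on the right with $\sigma_k^z$. The kick turns this factor into $\pm\sigma_k^y$. The Ising step then makes every string end with $\sigma_{k+1}^z$. Thus all strings in $\sigma_1^z(t)$ end at site $t+1$, and $C_1(t)=0$ for $t\ge1$.

**Other couplings.** We use the known Majorana edge mode of the free chain [22], whose stability under weak perturbations is studied in Refs. [23,24]. By Appendix A, the uniform coupling $J'$ is realized by fields $h_j^*\in\{0,\pi/2\}$. Put

$$
\psi_{2j-1}=(\tan b'\cot J')^{j-1},\qquad\psi_{2j}=-\tan b'\;\psi_{2j-1}.
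$$

Direct substitution shows that $O_{\rm b}$ reverses the sign of the even components and fixes the odd ones. It follows that $O\psi=\varsigma\psi$, with $\varsigma=1$ if $b'=b$ and $\varsigma=-1$ otherwise.

The operator $\Psi=m\sum_x\psi_x\gamma_x$, with $m>0$, is Hermitian and satisfies $\Psi^2=1$ and $\langle\Psi\sigma_1^z\rangle=m$. Under the evolution with fields $h^*$ it is multiplied by $\varsigma$ in each period. The spin $\sigma_j^z$ commutes with $\gamma_x$ for $x<2j$ and anticommutes with it otherwise, so

$$\|\sigma_j^z\Psi-\Psi\sigma_j^z\|\le2\lambda^{j-1}.$$

With $\epsilon_j=\operatorname{dist}(h_j-h_j^*,\pi\mathbb Z)\le\pi/2$, the true evolution therefore obeys

$$
\|\Psi(1)-\varsigma\Psi\|\le2\sum_{j\ge1}\epsilon_j\lambda^{j-1}.\tag{C1}
$$

For large $T$, let $R$ be the largest integer with $\lambda^{1-R}\le T\ln^2T$. Require $\epsilon_j\le\lambda^{1-j}/(T\ln^2T)$ for all $j\le R$. By Eq. (2), this event has probability at least

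$$
p_T=\prod_{j=1}^R\frac{\kappa\lambda^{1-j}}{T\ln^2T}
=\exp\Big(-\frac{(1+o(1))\ln^2T}{2\ln(1/\lambda)}\Big).
$$

On this event, the right side of Eq. (C1) is $O(1/(T\ln T))$.

Consider the vectors $u_t=\varsigma^t\sigma_1^z(t)$, which have unit length in the trace inner product. Summing Eq. (C1) over $t$ periods shows that $u_t$ has overlap $m+o(1)$ with $\Psi$, uniformly for $0\le t\le T$. Decomposing $u_t$ and $u_0$ along $\Psi$ and its orthogonal complement gives

$$\varsigma^tC_1(t)\ge2m^2-1-o(1).$$

For $m^2>1/2$, taking $t=T$ proves the $\liminf$ statement.

For general $m$, the mean of $u_0,\dots,u_{T-1}$ has length at least $m-o(1)$. Squaring gives

$$
m^2-o(1)\le\frac1{T^2}\sum_{s,t=0}^{T-1}\varsigma^{s-t}C_1(s-t)\le\frac2T\sum_{t=0}^{T-1}|C_1(t)|.
$$

The times $t<T/\ln T$ contribute $o(1)$ to the last expression. Averaging over the disorder, some $t\in[T/\ln T,\,T)$ must satisfy $[\,|C_1(t)|\,]\ge m^2p_T/4$. Since $\ln t/\ln T\to1$, Eq. (7) follows. ∎
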